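# Decay law and end of the pulse of a weakly coupled atom laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the decay law of a pulsed atom laser from the coupled three-dimensional Gross-Pitaevskii equations, without assuming a quasi-stationary condensate and without the Thomas-Fermi, Born or Markov approximations. For small Rabi frequency $\Omega$ the condensate follows its ground state and a golden-rule rate equation with an error $O(\Omega^{1/2})$. For an isotropic trap with equal scattering lengths this holds uniformly for all times, and the pulse stops after a finite time instead of fading exponentially. We also obtain the momentum distribution of the output.

---

A weak rf field that transfers atoms from a Bose-Einstein condensate to an untrapped sublevel is the simplest output coupler for an atom laser [1]. Steck, Naraschewski, and Wallis [2] described the resulting pulse analytically. They assumed that the condensate keeps a Thomas-Fermi profile, neglected the kinetic energy in the transition rate, and solved the resulting rate equation.

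Later work expressed the rate through overlaps with scattering states [3], estimated memory times [4], included gravity [5], and studied the chirp of the output and its compensation [6]. The adiabatic following of the condensate was assumed in these theories or tested numerically [2,6,7]. It is not evident, because collective modes of the isolated condensate are undamped and the memory time diverges as the output velocity tends to zero. Rigorous results concern other situations: linear systems coupled to a continuum [8], adiabatic Gross-Pitaevskii dynamics at fixed atom number [9], and nonlinear golden rules for transitions between bound states [10]. We know of no proof of the decay law for a strongly nonlinear condensate that loses a finite fraction of its atoms. Here we give one, and follow the solution through the end of the pulse, where the result differs qualitatively from Ref. [2].

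We use the two-component model [11] on which Ref. [2] is based, again without gravity. In units $\hbar=2M=1$ the trapped field $\psi$ and the untrapped field $\chi$ obey

$$
\begin{aligned}
i\dot\psi&=(-\nabla^2+V-\Delta+U|\psi|^2+U_1|\chi|^2)\psi+\Omega\chi,\\
i\dot\chi&=(-\nabla^2+U_1|\psi|^2+U_2|\chi|^2)\chi+\Omega\psi .
\end{aligned}\tag{1}
$$

We allow any trap $V=\sum_j\omega_j^2x_j^2/4$ with $\omega_j>0$, and any $U>0$ and $U_1,U_2\ge0$. The detuning $\Delta$ at the trap center is a $C^1$ function of the slow time $\tau=\Omega^2t$. Initially $\chi=0$ and $\psi$ is a Schwartz function with $\|\psi\|_2^2=N_0$. The standard theory of defocusing cubic equations [12] applies to this system and gives a global Schwartz solution.

Let $N=\|\psi\|_2^2$, $\|v\|_\Sigma=\|v\|_{H^1}+\|xv\|_2$, $\langle a,b\rangle=\int\bar ab$, and $E[v]=\int(|\nabla v|^2+V|v|^2+U|v|^4/2)$. Then $N+\|\chi\|_2^2=N_0$, and the energy

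$$
\mathcal E=E[\psi]-\Delta N+\|\nabla\chi\|_2^2+2\Omega\,\mathrm{Re}\langle\psi,\chi\rangle+U_1\|\psi\chi\|_2^2+\tfrac12U_2\|\chi\|_4^4\tag{2}
$$

satisfies $\dot{\mathcal E}=-\dot\Delta N$. The symbol $\lesssim$ denotes inequality up to a constant independent of $\Omega$ and $t$.

For each $N$ the functional $E$ has a unique positive minimizer $\varphi=\varphi_N$, with energy $e(N)$ and chemical potential $\mu=e'(N)$ [13]. The operator $L_-=-\nabla^2+V+U\varphi^2-\mu$ is nonnegative with kernel spanned by $\varphi$, so $L_+=L_-+2U\varphi^2$ is strictly positive. By the implicit function theorem $\varphi_N$ is a smooth family of Schwartz functions, and

$$
L_+\partial_N\varphi=\mu'\varphi,\qquad \langle\partial_N\varphi,\varphi\rangle=\tfrac12,\qquad \mu'>0 .\tag{3}
$$

Write $d(v,N)=\min_\theta\|v-e^{i\theta}\varphi_N\|_\Sigma$. On bounded sets of $v$,

$$
Q_N[v]\equiv E[v]-e(N)-\mu(\|v\|_2^2-N)=\langle v,L_-v\rangle+\tfrac12U\big\||v|^2-\varphi^2\big\|_2^2\asymp d(v,N)^2 .\tag{4}
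$$

The first term controls the part of $v$ orthogonal to $\varphi$, and the second then controls the modulus of the remaining coefficient.

We first define the output rate. An atom leaves with energy $\lambda=\mu-\Delta$ and moves in the potential $W=U_1\varphi^2$. Let $k=\sqrt\lambda$ be nonnegative or positive imaginary, and let $R_k$ be convolution with $e^{ik|x|}/4\pi|x|$. The stationary outgoing wave $\xi$ and its effective source $f$ are given by

$$
\xi=-R_kf,\qquad f=\varphi+W\xi,\qquad\text{so that}\quad A\xi=-\varphi,\quad A\equiv-\nabla^2+W-\lambda .\tag{5}
$$

The operator $R_kW$ is compact on $L^\infty$. Moreover $1+R_kW$ is injective, for $\lambda\le0$ because $W\ge0$ and for $\lambda>0$ by the limiting absorption principle [14]. Hence Eq. (5) has a unique solution.

The kernel of $R_k$ is Lipschitz in $k$, uniformly in $x$. With elliptic regularity it follows that $f$ is locally Lipschitz in $(N,k)$ in every Schwartz seminorm. It is therefore Hölder continuous with exponent $1/2$ in $(N,\Delta)$, including at the threshold $\lambda=0$. The golden-rule rate (cf. Ref. [3]) is

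$$
\Gamma(N,\Delta)=-2\,\mathrm{Im}\langle\varphi,\xi\rangle=2\,\mathrm{Im}\langle f,R_kf\rangle=\frac{k}{8\pi^2}\int_{S^2}|\hat f(k\mathbf e)|^2\,d\mathbf e\tag{6}
$$

for $\lambda>0$, and $\Gamma=0$ otherwise. Here $\hat f(p)=\int e^{-ip\cdot x}f$.

Although $\Gamma$ is not Lipschitz at threshold, it equals $k$ times a nonnegative Lipschitz function of $(N,k)$. Since $k_2(k_1-k_2)\le k_1^2-k_2^2$ for $k_1\ge k_2\ge0$, we have

$$
\Gamma(N_1,\Delta)-\Gamma(N_2,\Delta)\ge-C(N_1-N_2)\qquad(N_1\ge N_2).\tag{7}
$$

Thus the rate equation

$$
\frac{dn}{d\tau}=-\Gamma(n,\Delta(\tau)),\qquad n(0)=N_0,\tag{8}
$$

has a unique forward solution as long as $n>0$.

Our main result is the following. *Fix $T$ with $n(T)>0$, and put $\sigma=\Omega^{1/2}+d(\psi(0),N_0)$. There are constants $C,\sigma_0>0$, depending only on $V,U,U_1,U_2,N_0,T$ and the function $\Delta(\tau)$, such that for $\sigma\le\sigma_0$*

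$$
\big|N(t)-n(\Omega^2t)\big|+d\big(\psi(t),n(\Omega^2t)\big)\le C\sigma\tag{9}
$$

*for $0\le t\le T/\Omega^2$. If $\Delta$ is constant for $\tau\ge T$ and equal to $\mu(n(T))$, then Eq. (9) holds for all $t\ge0$.*

The proof combines the modulation method for solitary waves [15] with an energy measured relative to an explicit approximate beam. It needs three tools.

The first is a set of standard inequalities for the Lorentz space $X=L^{6,2}$ and its dual $X'$:

$$
\begin{gathered}
\|v\|_6\lesssim\|v\|_X\lesssim\|\nabla v\|_2,\qquad \|v\|_X\lesssim\|v\|_2^{1/3}\|v\|_\infty^{2/3},\\
\|v\|_{X'}\lesssim\|xv\|_2,\qquad \|av\|_{X'}\lesssim\|a\|_{3/2}\|v\|_X .
\end{gathered}\tag{10}
$$

The second is dispersion. For a fixed Schwartz potential $W\ge0$ there is no bound state or zero-energy resonance, so the propagator of $-\nabla^2+W$ maps $L^1$ to $L^\infty$ with norm $O(|t|^{-3/2})$ [16]. By Theorem 10.1 of Ref. [17], solutions of $i\dot v=(-\nabla^2+W)v+S$ then obey

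$$
\sup_t\|v\|_2+\|v\|_{L^2_tX}\lesssim\|v(0)\|_2+\|S\|_{L^2_tX'} .\tag{11}
$$

For Schwartz functions $h$ we also have $\|e^{is\nabla^2}h\|_{C^j}\lesssim\langle s\rangle^{-3/2}$ for every $j$, where $\langle s\rangle=(1+s^2)^{1/2}$. In addition $R_kh=i\int_0^\infty e^{is(\nabla^2+\lambda)}h\,ds$.

The third tool expresses that the rf field is off resonance far from the trap. Let $i\dot v=(-\nabla^2+V)v+S$ and $b=(1+V)^{-1}$. Since $bV=1-b$, any smooth bounded $y(x,t)$ satisfies

$$
\frac{d}{dt}\mathrm{Re}\langle by,v\rangle=\mathrm{Im}\langle y,v\rangle+\mathrm{Re}\langle b\dot y,v\rangle-\mathrm{Im}\langle(\nabla^2+1)(by),v\rangle+\mathrm{Im}\langle by,S\rangle .
$$

The function $b$ and its derivatives are square integrable. Hence $|\langle by,v\rangle|\lesssim\|y\|_\infty\|v\|_2$, and

$$
\Big|\mathrm{Im}\langle y,v\rangle-\frac{d}{dt}\mathrm{Re}\langle by,v\rangle\Big|\lesssim\big(\|y\|_{C^2}+\|\dot y\|_\infty\big)\big(\|v\|_2+\|S\|_2\big).\tag{12}
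$$

We begin with times $t\le t_1\equiv T/\Omega^2$. By Eq. (2), $\|\psi\|_\Sigma+\|\chi\|_{H^1}\lesssim1$. All stationary quantities are evaluated at the true atom number $N(t)$.

Choose $\theta(t)$ so that $\langle\partial_N\varphi,e^{i\theta}\psi\rangle>0$, and multiply both fields by $e^{i\theta}$, keeping their names. In this frame

$$
\psi=\varphi+u,\qquad \mathrm{Im}\langle\partial_N\varphi,u\rangle=0,\qquad 2\,\mathrm{Re}\langle\varphi,u\rangle=-\|u\|_2^2 .\tag{13}
$$

By Eq. (3), $\|u\|_\Sigma\asymp d(\psi,N)$ when the latter is small. We split the untrapped field as $\chi=w+\rho$, where

$$
w(t)=-i\Omega\int_0^te^{is\nabla^2}e^{i[\theta(t)-\theta(t-s)]}f(t-s)\,ds\tag{14}
$$

is the free wave radiated by the source $\Omega f$. The error is measured by the nondecreasing function

$$
\eta(t)=\sigma+\sup_{s\le t}\big(\|u\|_\Sigma+\|\rho\|_{H^1}\big)+\|\rho\|_{L^2(0,t;X)} .
$$

Note that $\Omega\le\eta^2$. We work on the maximal interval on which $N\ge n(T)/2$ and $\eta\le\eta_0$, with $\eta_0$ small and independent of $\Omega$.

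The dispersive bounds give $\|w\|_{C^j}\lesssim\Omega$. Equation (11) with $W=0$ gives $\|w\|_{H^j}+\|w\|_{L^2_tX}\lesssim\Omega t_1^{1/2}\lesssim1$. Thus $\|w\|_X\lesssim\Omega^{2/3}$ and $\|w\|_3^3\lesssim\Omega$. Put $m=\|\chi\|_X$ and $\kappa=\Omega^2+m^2$. Using $\dot N=2\Omega\,\mathrm{Im}\langle\psi,\chi\rangle$ we find

$$
m+\|\chi\|_3^2\lesssim\eta,\qquad \int\kappa\,dt\lesssim1,\qquad |\dot N|+|\dot\lambda|\lesssim\Omega^2+\Omega m .\tag{15}
$$

With $\nu=\dot\theta-\lambda$, the excitation obeys $i\dot u=(-\nabla^2+V)u+S$, where

$$
S=-(\mu+\nu)u+U(|\psi|^2\psi-\varphi^3)+U_1|\chi|^2\psi+\Omega\chi-\nu\varphi-i\dot N\partial_N\varphi .
$$

Take the real part of the scalar product of this equation with $\partial_N\varphi$. By Eq. (13) the left side is $O(|\dot N|\|u\|_2)$. The coefficient of $\nu$ is $-1/2+O(\eta)$. The remaining terms linear in $u$ add up to $\langle L_+\partial_N\varphi,\mathrm{Re}\,u\rangle=-\mu'\|u\|_2^2/2$. Therefore

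$$
|\nu|\lesssim\|u\|_\Sigma^2+m^2+\Omega m\lesssim\eta^2,\qquad \|S\|_2\lesssim\eta .\tag{16}
$$

Next we compare the beam with the stationary wave, setting $q=w-\Omega\xi$. We have $|\dot N|\lesssim\Omega^2+\Omega(\eta\|w\|_X+\|\rho\|_X)$, and the bracket is $O(\eta)$ in $L^2_t$. Between times $t-s$ and $t$, therefore, $N$, $\Delta$ and $\lambda$ change by at most $C(\Omega^2s+\Omega\eta\sqrt s)\lesssim\Omega^2s+\eta^2$.

It follows that $f(t)-f(t-s)=O(\Omega\sqrt s+\eta)$ and $|\theta(t)-\theta(t-s)-\lambda(t)s|\lesssim\eta^2s+\Omega^2s^2$. Subtracting the integral representation of $\Omega\xi$ from Eq. (14), and using $\Omega\le\eta^2$, gives

$$
\|q\|_{C^j}\lesssim\Omega\langle t\rangle^{-1/2}+\Omega\int_0^t\frac{\min(1,\eta^2s)+\Omega\sqrt s+\eta}{\langle s\rangle^{3/2}}\,ds\lesssim\Omega D,\qquad D\equiv\eta+\langle t\rangle^{-1/2}.\tag{17}
$$

This takes the place of the Markov approximation, and it is uniform across the threshold.

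Equations (1), (5) and (14) yield

$$
\begin{aligned}
i\dot\chi&=(A-\nu)\chi+\Omega\varphi+G,\qquad i\dot\rho=(A-\nu)\rho+Wq+G,\\
G&=\Omega u+U_1(|\psi|^2-\varphi^2)\chi+U_2|\chi|^2\chi .
\end{aligned}\tag{18}
$$

By Eqs. (10), (15) and (17), $\|Wq+G\|_{X'}\lesssim\Omega D+m\eta$.

Estimate (11) may be applied to $\rho$ even though $W$ depends on time. The scalar terms $\lambda+\nu$ only contribute a phase. By Eq. (10), the estimate is stable under changes of $W$ that are small in $L^{3/2}$, so finitely many fixed potentials cover the range of $N$. Finally $|N(t)-N(s)|\lesssim\Omega|t-s|^{1/2}$, so the time interval splits into a number of pieces independent of $\Omega$, on each of which one of these potentials suffices. Since $\Omega^2\int_0^{t_1}\langle t\rangle^{-1}dt\lesssim\Omega$, we obtain

$$
\sup_{s\le t}\|\rho\|_2^2+\|\rho\|_{L^2(0,t;X)}^2\lesssim\Omega+\int_0^t\kappa\eta^2 .\tag{19}
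$$

To control $u$ and $\nabla\rho$ we use the relative energy

$$
\begin{aligned}
H&=Q_N[\psi]+J+\langle\rho,A\rho\rangle,\\
J&=2\Omega\,\mathrm{Re}\langle u,\chi\rangle+U_1\!\int(|\psi|^2-\varphi^2)|\chi|^2+\tfrac12U_2\|\chi\|_4^4 .
\end{aligned}
$$

Since $J\ge-C\eta^3$, Eq. (4) gives

$$
\|u\|_\Sigma^2+\|\nabla\rho\|_2^2\lesssim H+C\|\rho\|_2^2+C\eta^3,\qquad H(0)\lesssim\sigma^2 .\tag{20}
$$

The derivative of $H$ follows from the identity

$$
\mathcal E=Q_N[\psi]+J+\big[e(N)-\Delta N+\lambda(N_0-N)\big]+\langle\chi,A\chi\rangle+2\Omega\,\mathrm{Re}\langle\varphi,\chi\rangle .
$$

The square bracket has derivative $-\dot\Delta N+\dot\lambda\|\chi\|_2^2$. Its first term equals $\dot{\mathcal E}$, and its second cancels the contribution of $-\dot\lambda$ in $\dot A=\dot W-\dot\lambda$. Using Eq. (18) and $A\chi+\Omega\varphi=Aq+A\rho$, we find

$$
\begin{aligned}
\dot H={}&-\langle\chi,\dot W\chi\rangle-2\Omega\,\mathrm{Re}\langle\dot\varphi,\chi\rangle+2\nu\Omega\,\mathrm{Im}\langle\varphi,\chi\rangle+\langle\rho,\dot A\rho\rangle\\
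&+2\,\mathrm{Im}\langle\rho,A(Wq)\rangle-2\,\mathrm{Im}\langle Aq,G\rangle .
\end{aligned}\tag{21}
$$

The first four terms are $O(\kappa\eta^2)$ by Eqs. (15) and (16). The fifth is $O(\|\rho\|_X^2+\Omega^2D^2)$, and its integral is bounded by the right side of Eq. (19).

In the last term we use $\|Aq\|_\infty\lesssim\Omega D$ and treat the three parts of $G$ separately. The $U_1$ part is $O(\Omega D\eta m)=O(\Omega^2D^2+m^2\eta^2)$. For the $U_2$ part, $\|\chi\|_3^3\lesssim m^{3/2}$ and Hölder's inequality give

$$
\int_0^t\Omega Dm^{3/2}\le\Omega\Big(\int_0^t D^4\Big)^{1/4}\Big(\int_0^t m^2\Big)^{3/4}\lesssim\Omega^{1/2}\eta(t).
$$

There remains $\Omega\,\mathrm{Im}\langle Aq,u\rangle$, which needs Eq. (12) because $u$ need not be bounded in $L^1$. Let $F$ be $f$ mollified in $(N,\Delta)$ on the scale $\Omega$. Then $F-f=O(\Omega^{1/2})$, and the first derivatives of $F$ in $(N,\Delta)$ are $O(\Omega^{-1/2})$. Put

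$$
y=-(\nabla^2+\lambda)w+\Omega F=-(\nabla^2+\lambda)q+\Omega(F-f).
$$

Then $Aq-y=Wq+\Omega(f-F)$ is $O(\Omega D)$ in $L^2$. Equation (14) implies $i\dot w=-(\nabla^2+\lambda)q-\nu w$, so Eqs. (15)–(17) give $\|y\|_{C^2}+\|\dot y\|_\infty\lesssim\Omega D$. Equation (12) with $v=u$ now yields

$$
\Big|\int_0^t\Omega\,\mathrm{Im}\langle Aq,u\rangle\Big|\lesssim\Omega^2+\int_0^t\Omega^2D\eta\lesssim\Omega+\int_0^t\kappa\eta^2 .
$$

Collecting these bounds with Eqs. (19) and (20), we arrive at

$$
\eta(t)^2\lesssim\sigma^2+\Omega^{1/2}\eta(t)+\eta(t)^3+\int_0^t\kappa\eta^2 .
$$

The second term on the right is absorbed by Young's inequality, and the third by the choice of $\eta_0$. Gronwall's lemma and Eq. (15) give $\eta\lesssim\sigma$.

The atom number obeys

$$
\dot N=-\Omega^2\Gamma(N,\Delta)+2\Omega\,\mathrm{Im}\big(\langle\varphi,q\rangle+\langle u,w\rangle+\langle\psi,\rho\rangle\big).
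$$

By Eq. (17) and the Cauchy-Schwarz inequality in time, the modulus of the last term has integral $O(\sigma)$. The one-sided bound (7) then gives $|N-n|\lesssim\sigma$. For small $\sigma$ neither limit $N=n(T)/2$ nor $\eta=\eta_0$ can be reached, which proves Eq. (9) up to $t_1$.

Now suppose that $\Delta$ stays equal to $\mu(N_*)$ after $t_1$, where $N_*=n(T)$. Then $n$ remains equal to $N_*$, and we must exclude that the emitted atoms disturb the condensate later. We return to the frame of Eq. (1), let $w$ evolve freely for $t\ge t_1$, and keep $\rho=\chi-w$. Equation (14) gives

$$
\|w\|_{C^j}\lesssim a(t)\equiv\Omega\int_0^{t_1}\langle t-s\rangle^{-3/2}ds\lesssim\Omega,\qquad\int_{t_1}^\infty a\,dt\lesssim1 .\tag{22}
$$

Near the trap, derivatives of $w$ decay faster. The identity $\nabla e^{is\nabla^2}h=(i/2s)\,[x,e^{is\nabla^2}]h$ gains a factor $1/s$ at the cost of a weight, so

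$$
\|\langle x\rangle^{-1}\nabla^2w\|_\infty\lesssim\Omega\int_0^{t_1}\langle t-s\rangle^{-5/2}ds\lesssim\Omega\langle t-t_1\rangle^{-3/2}.\tag{23}
$$

Let $\zeta(t)=\sigma+\sup_{t_1\le s\le t}[\,d(\psi,N_*)+\|\nabla\rho\|_2\,]$. Then $\zeta(t_1)\lesssim\sigma$ and $m\lesssim\zeta$. We work as long as $\zeta\le1$ and define

$$
K=Q_{N_*}[\psi]+\|\nabla\rho\|_2^2+2\Omega\,\mathrm{Re}\langle\psi,\chi\rangle+U_1\|\psi\chi\|_2^2+\tfrac12U_2\|\chi\|_4^4 .
$$

We have $K(t_1)\lesssim\sigma^2$, and $K$ differs from $\mathcal E+2\,\mathrm{Re}\langle\nabla^2w,\chi\rangle$ by a constant. With $Y=\Omega\psi+U_1|\psi|^2\chi+U_2|\chi|^2\chi$, conservation of energy and atom number give

$$
\dot K=2\,\mathrm{Im}\langle\nabla^2w,Y\rangle,\qquad\frac{d}{dt}\big(\|\rho\|_2^2+N\big)=-2\,\mathrm{Im}\langle w,Y\rangle .\tag{24}
$$

In both equations the term $\Omega\psi$ integrates to $O(\Omega)$. This follows from Eq. (22) and from Eq. (12) with $v=\psi$, $\|S\|_2\lesssim1$, and $y=\nabla^2w$ or $w$.

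In the second equation the other terms are $O(am)$, and $|N-N(t_1)|\lesssim\zeta$. Hence $\|\rho\|_2^2\lesssim\zeta$, and

$$
\|\chi\|_3^3\lesssim\Omega+\|\rho\|_2^{3/2}\|\nabla\rho\|_2^{3/2}\lesssim\Omega+\zeta^{9/4}.
$$

In the first equation the $U_1$ term is bounded by Eq. (23) times $\|\langle x\rangle\psi\|_2\|\psi\|_3\|\chi\|_6\lesssim1$, so it integrates to $O(\Omega)$. The $U_2$ term is $O(a\|\chi\|_3^3)$. With Eq. (4) we conclude that

$$
\zeta^2\lesssim\sigma^2+\zeta^{9/4}.
$$

Since $9/4>2$, continuity gives $\zeta\lesssim\sigma$ for all $t\ge t_1$. This completes the proof of Eq. (9), and it also shows that $\|\rho\|_2\lesssim\sigma^{1/2}$ at all times.

We turn to the end of the pulse for a fixed detuning with $\frac12\sum_j\omega_j<\Delta<\mu(N_0)$. There is then a unique $N_*\in(0,N_0)$ with $\mu(N_*)=\Delta$. At $N_*$ let $\chi_0$ be the zero-energy scattering solution, $\chi_0=1-R_0W\chi_0$. It is positive by the maximum principle, and Eq. (5) gives $\int f=\int\varphi\chi_0\equiv I>0$. Equation (6) thus takes the Wigner threshold form [18]

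$$
\Gamma=\frac{I^2k}{2\pi}\,[1+O(k)].\tag{25}
$$

This is proportional to $(n-N_*)^{1/2}$, so $1/\Gamma$ is integrable at $N_*$. If $\Gamma>0$ on $(N_*,N_0]$, the solution of Eq. (8) reaches $N_*$ at the finite time

$$
\tau_*=\int_{N_*}^{N_0}\frac{dn}{\Gamma(n,\Delta)},\qquad\text{with}\quad k(\tau)\sim\frac{\mu'(N_*)I^2}{4\pi}(\tau_*-\tau)\quad(\tau\uparrow\tau_*).\tag{26}
$$

The limiting velocity $2k$ and flux $\Gamma$ both vanish linearly. Taking $T=\tau_*$ shows that Eq. (9) holds for all times, so only $O(\sigma)$ atoms leave after $t=\tau_*/\Omega^2$. The rate equation of Ref. [2] is instead linear in $\mu-\Delta$ near threshold and predicts an exponential tail.

By Eq. (25), the positivity of $\Gamma$ is guaranteed in any trap if $N_0$ is close to $N_*$. Farther from threshold the overlap in Eq. (6) could vanish by interference. We now exclude this in the setting of Ref. [2]: *for an isotropic trap of frequency $\omega_T$ with $U_1=U$, the rate is strictly positive whenever $\omega_T\le\Delta<\mu(N)$.*

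We scale lengths so that $V=r^2$, which makes $\omega_T=2$. The ground state is radial and decreasing [13]. Put $\gamma=-2\varphi'/\varphi\ge0$ and $\varphi_0=e^{-r^2/2}$. The Wronskian

$$
r^2(\varphi_0\varphi'-\varphi\varphi_0')=r^2\varphi_0\varphi\,(r-\gamma/2)
$$

vanishes at $0$ and $\infty$, and its derivative is $r^2\varphi_0\varphi\,(W-\mu+3)$. Since $W$ decreases, the Wronskian is nonnegative. Integrating from infinity bounds it by $\mu\varphi(r)\int_r^\infty s^2\varphi_0\,ds$. Hence

$$
0\le\gamma\le2r,\qquad\gamma=2r+O(1/r)\quad(r\to\infty).\tag{27}
$$

Suppose $\Gamma=0$. As $f$ is radial, this means $\int_0^\infty rf\sin kr\,dr=0$. By Eq. (5) the function $Z=r\xi$ and its derivative then tend to zero at infinity, and $Z''+(\lambda-W)Z=\Phi\equiv r\varphi$.

The solutions of the homogeneous equation are bounded and do not decay. Therefore $Z(r)=\int_r^\infty g(r,s)\Phi(s)\,ds$, with a real Green function satisfying $|g|\lesssim s-r$ and $|\partial_rg|\lesssim1$. As $s-r\to0$ we have $g\sim s-r$ and $\partial_rg\to-1$, uniformly in $r$.

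By Eq. (27), $\Phi(r+v/r)/\Phi(r)\to e^{-v}$ as $r\to\infty$, with the majorant $e^{-v/2}$. Dominated convergence gives $r^2Z/\Phi\to1$ and $rZ'/\Phi\to-1$. The real function $z=\xi/\varphi=Z/\Phi$ is thus regular at the origin and satisfies

$$
z''+(2/r-\gamma)z'+(r^2-\Delta)z=1,\qquad r^2z\to1,\qquad rz'\to0 .\tag{28}
$$

We now use a Pohozaev-type function, in the spirit of Ref. [19]:

$$
P=\tfrac12r^2z'^2+2rzz'+\big[\tfrac12r^2(r^2-\Delta)+1\big]z^2-r^2z .
$$

Differentiating and inserting Eq. (28) gives

$$
P'=rz'^2+\gamma\,(rz'+z)^2+(\Delta r-\gamma)z^2 .
$$

This is nonnegative for $\Delta\ge2$, by Eq. (27). But $P(0)=z(0)^2\ge0$, while $P(\infty)=-1/2$. The contradiction proves $\Gamma>0$.

In the setting of Ref. [2], Eqs. (9) and (26) therefore hold without further hypotheses for every fixed detuning $3\omega_T/2<\Delta<\mu(N_0)$.

The rate used in Ref. [2] is $2\pi\int\varphi^2\delta(V-\Delta)$, evaluated with the Thomas-Fermi profile. It is recovered from Eq. (6) after averaging over the detuning. For $U_1=U$ the operator $B=\mu+\nabla^2-W$ satisfies $B\varphi=V\varphi$, and $\Gamma/2\pi$ is its spectral density at $\Delta$ in the state $\varphi$. The maximum principle gives $W\le\mu$, so $\|(-\nabla^2+V)\varphi\|_2\le\mu\sqrt N$. Duhamel's formula then yields

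$$
\|e^{isB}\varphi-e^{isV}\varphi\|_2\le\int_0^{|s|}\big\|[\nabla^2,e^{is'V}]\varphi\big\|_2\,ds'\le C\sqrt N\mu\,(s^2+|s|^3),
$$

where $C$ depends only on the trap. For $s$ of order $1/\mu$ this is $O(\sqrt N/\mu)$. The two rates, normalized as distributions of $\Delta/\mu$, thus have the same weak limit as $\mu\to\infty$. Such a limit does not resolve the threshold region, which decides how the pulse ends.

The same estimates determine the energy distribution of the output. Let $\alpha(p)$ be real, smooth and compactly supported, with $p=-i\nabla$. For $t\le t_1$, Eqs. (14) and (17) give

$$
\frac{d}{dt}\langle w,\alpha w\rangle=2\Omega\,\mathrm{Im}\langle w,\alpha f\rangle=2\Omega^2\,\mathrm{Im}\langle\alpha f,R_kf\rangle+O(\Omega^2D).
$$

Afterwards $\langle w,\alpha w\rangle$ is constant. Replacing $N$ by $n$ and $w$ by $\chi$ costs $O(\sigma^{1/2})$. Wherever Eq. (9) holds we therefore have

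$$
\langle\chi,\alpha\chi\rangle=\int_0^{\Omega^2t}d\tau\,\frac{k}{8\pi^2}\int_{S^2}\alpha(k\mathbf e)\,|\hat f(k\mathbf e)|^2\,d\mathbf e+O(\sigma^{1/2}).\tag{29}
$$

The integrand is evaluated along the solution of Eq. (8), and is zero when $\lambda\le0$.

For fixed $\Delta$ and $\alpha$ depending only on the kinetic energy $\epsilon=p^2$, the rate drops out on changing variables from $\tau$ to $n$. The complete pulse has the limiting distribution

$$
\frac{dN_{\rm out}}{d\epsilon}=\frac1{\mu'(N)}\bigg|_{\mu(N)=\Delta+\epsilon},\qquad0<\epsilon<\mu(N_0)-\Delta .\tag{30}
$$

This gives the exact shape of the chirp broadening discussed in Refs. [2,6].

To remove the chirp, choose $\epsilon_0>0$, solve $dn/d\tau=-\Gamma(n,\mu(n)-\epsilon_0)$, and program $\Delta(\tau)=\mu(n(\tau))-\epsilon_0$. Then $k^2\equiv\epsilon_0$ in Eq. (29), and on every interval $[0,T]$ with $n(T)>0$ the spectrum converges to a single line. This proves that the sweep proposed in Ref. [2] and simulated in Ref. [6] works as $\Omega\to0$.

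These results have several limitations. They concern the mean-field model (1), which omits quantum phase diffusion [20], the antitrapped sublevel, and gravity. With gravity there is no threshold, so Eq. (26) applies only to levitated or freely falling samples. We have not evaluated the constants in Eq. (9) and do not claim that the exponent $1/2$ is optimal. The estimates do not resolve the residual linewidth of order $\Omega^2$. For anisotropic traps or unequal scattering lengths, the all-time statement at fixed detuning requires $\Gamma>0$ on $(N_*,N_0]$, whereas the statement for bounded $\tau$ does not.

In summary, the quasi-stationary picture of a pulsed atom laser is a consequence of the coupled Gross-Pitaevskii equations and requires no damping of collective modes. It holds with a controlled error for any repulsive interaction strength and for slow rf sweeps. At fixed detuning, with the exact rate in place of the Thomas-Fermi one, the pulse has a finite duration and an energy distribution given by the compressibility of the condensate.

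---

[1] M.-O. Mewes *et al.*, Phys. Rev. Lett. **78**, 582 (1997); I. Bloch, T. W. Hänsch, and T. Esslinger, *ibid.* **82**, 3008 (1999).

[2] H. Steck, M. Naraschewski, and H. Wallis, Phys. Rev. Lett. **80**, 1 (1998), quant-ph/9708014.

[3] Y. B. Band, P. S. Julienne, and M. Trippenbach, Phys. Rev. A **59**, 3823 (1999).

[4] M. W. Jack, M. Naraschewski, M. J. Collett, and D. F. Walls, cond-mat/9810413.

[5] F. Gerbier, P. Bouyer, and A. Aspect, physics/0007051.

[6] M. Johnsson *et al.*, quant-ph/0612189.

[7] C. Arnold *et al.*, arXiv:1906.05196.

[8] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974); H. D. Cornean, A. Jensen, H. K. Knörr, and G. Nenciu, arXiv:1612.02354; A. Joye and M. Merkli, arXiv:2210.15725.

[9] Z. Gang and P. Grech, arXiv:1508.02351; S. Bachmann and S. Schraven, arXiv:2611.02231.

[10] A. Soffer and M. I. Weinstein, Rev. Math. Phys. **16**, 977 (2004); T. Chen and A. Mezher, arXiv:2604.11756.

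[11] R. J. Ballagh, K. Burnett, and T. F. Scott, Phys. Rev. Lett. **78**, 1607 (1997).

[12] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Sec. 9.2; R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[13] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[14] S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **2**, 151 (1975).

[15] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986); J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[16] J.-L. Journé, A. Soffer, and C. D. Sogge, Commun. Pure Appl. Math. **44**, 573 (1991); M. Goldberg and W. Schlag, Commun. Math. Phys. **251**, 157 (2004).

[17] M. Keel and T. Tao, Am. J. Math. **120**, 955 (1998).

[18] E. P. Wigner, Phys. Rev. **73**, 1002 (1948).

[19] N. Shioji and K. Watanabe, J. Differential Equations **255**, 4448 (2013).

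[20] M. T. Johnsson and J. J. Hope, quant-ph/0612191.
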